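\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\NN{\mathbb{N}}\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\CC{\mathbb{C}}
\def\kk{\Bbbk}\def\fm{\mathfrak{m}}\def\fn{\mathfrak{n}}\def\fso{\mathfrak{so}}
\def\sC{\mathscr{C}}\def\cH{\mathcal{H}}\def\cO{\mathcal{O}}\def\cB{\mathcal{B}}\def\cI{\mathcal{I}}
\def\Ch{\mathrm{Ch}}\def\gr{\operatorname{gr}}\def\bp{\mathbf{p}}\def\eps{\epsilon}

\begin{document}

\title{Hecke atoms and quantum groups:\\ the two quantizations of the Chinese monoid}
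\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chinese monoid is a relative of the plactic monoid whose multilinear elements are, by a theorem of Hamaker, Marberg, and Pawlowski, the sets of inverse Hecke atoms of involutions in symmetric groups. Cassaigne, Espie, Krob, Novelli, and Hivert suggested that this monoid should come from some unknown quantum group. We determine all of the possibilities, by classifying the multigraded flat deformations of the monoid's algebra. In every rank $n\geq 3$ and every characteristic, the universal deformation is defined, up to cocycle twists, over the nodal curve $(q-r)(q-r^2)=0$, and we give its relations explicitly. The Chinese monoid therefore has exactly two quantizations. One is the quantized nilradical of a maximal parabolic subalgebra of $\fso_{2n+1}$, and its multilinear part is the Hecke algebra module of Lusztig and Vogan. The other is a contraction of the coideal subalgebra attached to the symmetric pair $(\mathfrak{sl}_{n+1},\fso_{n+1})$.
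\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $[n]=\{1,2,\dots,n\}$. The \emph{Chinese monoid} $\Ch_n$ is generated by the letters in $[n]$ subject to
\begin{equation}\label{chinese-eq}
cab=bca=cba\qquad\text{for }a\leq b\leq c.
\end{equation}
Duchamp and Krob \cite{DK} found this monoid while classifying those with the same growth as the plactic monoid, and its combinatorics was developed in \cite{CEHKN}. The plactic monoid is well known to describe the quantum group of $\mathfrak{gl}_n$ at $q=0$. The authors of \cite{CEHKN} proposed that $\Ch_n$ should play a comparable role for some other quantum group, as a kind of quantized maximal torus. The same expectation motivates later work on the monoid's algebra \cite{JO}.

A hint about where to look comes from involution words. Let $\cI(S_n)$ be the set of involutions in the symmetric group and write $\circ$ for the Demazure product. The \emph{Hecke atoms} of $y\in\cI(S_n)$ are the elements of $\cB(y)=\{w\in S_n: w^{-1}\circ w=y\}$. Hamaker, Marberg, and Pawlowski \cite[\S6.1]{HMP} proved that the sets $\cB(y)^{-1}$ are exactly the classes of permutations under \eqref{chinese-eq}. Involutions also index the basis of a Hecke algebra module due to Lusztig and Vogan \cite{LV}, as well as the orbits of the orthogonal group on the flag variety. It is suggested in \cite{HMP} that these connections might lead to the missing quantum group.

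We approach the question by asking for \emph{every} algebra that degenerates to $\Ch_n$. Fix a field $\kk$. By a \emph{base} we mean a complete Noetherian local $\kk$-algebra $R$ with residue field $\kk$, and we write $\fm$ for its maximal ideal. The \emph{content} of a word is the vector $\mu\in\NN^n$ of multiplicities of its letters. Content grades the free algebra $F=R\langle 1,2,\dots,n\rangle$.

\begin{definition}\label{def-def}
A \emph{deformation} of $\Ch_n$ over a base $R$ is a quotient $A$ of $F$ by a content-homogeneous ideal, such that each $A_\mu$ is a free $R$-module and $A/\fm A$ is the quotient $\kk[\Ch_n]$ of $F/\fm F$.
\end{definition}

There is a cheap way of producing deformations. Given units $\bp=(p_{ab})_{a<b}$, let $\tau_\bp$ be the linear map $F\to F$ that multiplies a word by $p_{ab}$ once for each pair of positions in which $b$ precedes $a$. If $f$ and $g$ are homogeneous then $\tau_\bp(fg)$ is a unit times $\tau_\bp(f)\tau_\bp(g)$, so $\tau_\bp$ takes homogeneous ideals to homogeneous ideals. The \emph{twist} of $A=F/\mathfrak{I}$ is $A^\bp=F/\tau_\bp(\mathfrak{I})$. When every $p_{ab}$ is equal to $p$ we write $A^p$. The problem is to classify deformations up to twists.

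\subsection{Results}

Our answer is phrased in terms of the following algebras. We write $[x,y]=xy-yx$.

\begin{definition}\label{C-def}
Let $R$ be a commutative ring and $r,q\in R$. For letters $a<b$ set $e_{ab}=ba-r\,ab$. Let $\sC_n(r,q)$ be the $R$-algebra generated by the letters in $[n]$ subject to
\begin{align}
e_{ac}\,b&=b\,e_{ac}&&\text{for $a\leq b\leq c$ with $a<c$},\label{rel1}\\
e_{bc}\,a&=q\,a\,e_{bc}+(1-q)\,b\,e_{ac}+(q-r^2)\,[b,a]\,c&&\text{for $a<b<c$}.\label{rel2}
\end{align}
\end{definition}

\begin{example}
The algebra $\sC_n(0,0)$ is $R[\Ch_n]$. The algebra $\sC_n(1,1)$ is the enveloping algebra of the free $2$-step nilpotent Lie algebra $\fn$ on $n$ generators.
\end{example}

Our main result is Theorem~\ref{main-thm}:

\begin{theorem*}
Let $n\geq3$ and let $R$ be a base. The deformations of $\Ch_n$ over $R$ are precisely the algebras $\sC_n(r,q)^\bp$ with $p_{ab}\in1+\fm$ and $r,q\in\fm$ satisfying
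\[(q-r)(q-r^2)=0.\]
The parameters $\bp$, $r$, and $q$ are determined by the deformation.
\end{theorem*}

Modulo twists, the space of deformations thus consists of two smooth curves crossing transversally at the Chinese monoid. Both curves extend to flat families over $\ZZ[r]$, which meet again at the enveloping algebra of $\fn$; see Theorem~\ref{flat-thm}.

Sections~\ref{lv-sect} and~\ref{coideal-sect} identify the two branches. They correspond to the two roles of involutions mentioned above. The next statement combines Theorems~\ref{lv-thm} and~\ref{coideal-thm}.

\begin{theorem*}
Let $t$ be transcendental.
\begin{enumerate}
\item[(a)] The multilinear part of $\sC_n(t^{-1},t^{-2})$ is the Lusztig--Vogan module of $S_n$. The twist of this algebra by $t^{-1}$ is the Nichols algebra of the standard $R$-matrix of $U_t(\mathfrak{gl}_n)$.
\item[(b)] The twist of $\sC_n(t^2,t^2)$ by $t$ is an associated graded algebra of $U'_t(\fso_{n+1})$, the coideal subalgebra of the quantum symmetric pair $(\mathfrak{sl}_{n+1},\fso_{n+1})$.
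\end{enumerate}
\end{theorem*}

The Nichols algebra in (a) is the quantization of $\fn$ inside $U_t(\fso_{2n+1})$, where $\fn$ occurs as the nilradical of the parabolic subalgebra with Levi factor $\mathfrak{gl}_n$; see \cite{Grabowski,Rosso}. It is also known as the deformed parafermion algebra \cite{Palev}. Loday and Popov \cite{LP} showed that it degenerates to the plactic algebra. Together with (a), their result links the Chinese and plactic monoids by flat families; see the remark ending Section~\ref{coideal-sect}. The idea of twisting a quantum group so that it specializes at zero to a monoid algebra is due to Reineke and his predecessors \cite{Reineke}. The algebra $U'_t(\fso_{n+1})$ in (b) was introduced by Gavrilik and Klimyk \cite{GK} and realized as a coideal by Noumi \cite{Noumi}. What is new here is that both of these quantum algebras degenerate to the Chinese monoid, and that nothing else does.

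We should be clear about the limits of these results. The classification concerns deformations that preserve the grading by content. It says which quantum groups lie over $\Ch_n$, but it does not realize $\Ch_n$ as a literal torus in a Hopf algebra. It also has no bearing on the conjectures in \cite{HMP} about atoms and Bruhat order.

Section~\ref{prelim-sect} gives a spanning set for $\sC_n(r,q)$. Sections~\ref{lv-sect} and~\ref{coideal-sect} show that this set is a basis along each branch. Section~\ref{inf-sect} computes the first order deformations of $\Ch_n$ and one obstruction, and Section~\ref{class-sect} deduces the classification.

\section{Preliminaries}\label{prelim-sect}

Throughout, $a$, $b$, $c$, $d$ denote letters, and $a<b<c<d$ unless we say otherwise. In this section $R$ is any commutative ring.

Expanding the elements $e_{ab}$ shows that \eqref{rel1} and \eqref{rel2} are the same as the relations
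\begin{gather}
[b,a]\,a=r\,a\,[b,a],\qquad b\,[b,a]=r\,[b,a]\,b,\label{w1}\\
cab-bca=r\,(acb-bac),\label{w2}\\
[c,b]\,a-q\,a\,[c,b]=(r-q)\bigl(b\,[c,a]-r\,[b,a]\,c\bigr).\label{w3}
\end{gather}
Computing $cba-r\,cab$ from \eqref{w2} and \eqref{w3} gives the following mirror image of \eqref{rel2}:
\begin{equation}\label{mirror-eq}
c\,e_{ab}=q\,e_{ab}\,c+(1-q)\,b\,e_{ac}+(q-r^2)\,a\,[c,b].
\end{equation}

\begin{definition}
The \emph{staircase monomial} of a symmetric $n\times n$ matrix $m$ with entries in $\NN$ is the product $\ell_1\ell_2\cdots\ell_n$, where $\ell_c=e_{1c}^{m_{1c}}e_{2c}^{m_{2c}}\cdots e_{c-1,c}^{m_{c-1,c}}\,c^{m_{cc}}$.
\end{definition}

The content of this monomial is the vector of row sums of $m$. Let $N_\mu$ be the number of symmetric matrices with row sums $\mu$. When $r=0$ a staircase monomial is a single word, which we call a \emph{staircase word}. Each element of $\Ch_n$ is represented by exactly one staircase word \cite{CEHKN}. If $m$ is the permutation matrix of $y\in\cI(S_n)$, then its staircase word is the element of $\cB(y)^{-1}$ denoted $\hat1(y)$ in \cite{HMP}.

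\begin{lemma}\label{span-lem}
For all $r,q\in R$ the staircase monomials span $\sC_n(r,q)$.
\end{lemma}

\begin{proof}
Let $B$ be the subalgebra generated by the letters in $[n-1]$. Let $L$ be the span of the letter $n$ and the elements $e_{1n},\dots,e_{n-1,n}$. If $a<n$ then $n\cdot a=e_{an}+r\,a\cdot n\in BL$. Moreover $e_{bn}\,a\in BL$, by \eqref{rel1} if $b\leq a$ and by \eqref{rel2} if $a<b$. Hence $LB\subset BL$, and so $\sC_n(r,q)=\sum_{k\geq0}BL^k$.

By \eqref{rel1}, the element $e_{an}$ commutes with $n$ and with every letter $b\geq a$, and therefore with $e_{bn}$. The elements of $L$ thus commute with each other. As $B$ is a quotient of $\sC_{n-1}(r,q)$, the lemma follows by induction on $n$.
\end{proof}

The equation of the node already appears in degree four.

\begin{lemma}\label{necessary-lem}
Let $n\geq3$. If the staircase monomials are linearly independent in $\sC_n(r,q)$, then $(q-r)(q-r^2)=0$.
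\end{lemma}

\begin{proof}
We expand both sides of $c\,e_{ab}\,a=c\,a\,e_{ab}$ using \eqref{mirror-eq}. Since $e_{ac}$ commutes with $a$ and $b$, and $e_{ab}$ commutes with $a$, we obtain
\begin{align*}
c\,e_{ab}\,a&=e_{ab}e_{ac}+rq\,a\,e_{ab}\,c+r(1-q)\,ab\,e_{ac}+(q-r^2)\,a\,[c,b]\,a,\\
c\,a\,e_{ab}&=e_{ab}e_{ac}+rq\,a\,e_{ab}\,c+r(1-q)\,ab\,e_{ac}+(q-r^2)\,r\,aa\,[c,b].
\end{align*}
Subtracting these and applying \eqref{w3} gives
\[(q-r^2)(q-r)\cdot a\bigl(a\,[c,b]-b\,[c,a]+r\,[b,a]\,c\bigr)=0.\]
The element in parentheses is $a\,e_{bc}$ plus a combination of $abc$, $e_{ab}\,c$, and $b\,e_{ac}$. Multiplying these four staircase monomials on the left by $a$ gives four distinct staircase monomials, so the scalar must vanish.
\end{proof}

\section{The branch $q=r^2$ and the Lusztig--Vogan module}\label{lv-sect}

In this section we work over $\QQ(r)$ and set $u=-r$. Let $\cH_k$ be the Iwahori--Hecke algebra of $S_k$, normalized so that $(T_s+1)(T_s-u^2)=0$ for each simple transposition $s$. It is semisimple. The \emph{Lusztig--Vogan module} $M_k$ has a basis $\{m_y: y\in\cI(S_k)\}$ with
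\begin{equation}\label{lv-eq}
m_yT_s=\begin{cases}
u\,m_y+(u+1)\,m_{ys}&\text{if $sy=ys$ and $y<ys$,}\\
(u^2-u-1)\,m_y+(u^2-u)\,m_{ys}&\text{if $sy=ys$ and $y>ys$,}\\
m_{sys}&\text{if $sy\neq ys$ and $y<ys$,}\\
(u^2-1)\,m_y+u^2\,m_{sys}&\text{if $sy\neq ys$ and $y>ys$.}
\end{cases}
\end{equation}
This is the module of \cite{LV}, made into a right module by the anti-automorphism fixing each $T_s$. It is generated by $m_1$. Let $\hat\ell(y)$ be the common length of the involution words of $y$. In each case of \eqref{lv-eq}, the involution $ys$ or $sys$ that appears differs from $y$ in $\hat\ell$ by one. We will use the following result, due to Hu and Zhang \cite{HZ} for symmetric groups and to Lusztig \cite[Theorem 0.2(a)]{Lusztig} in general.

\begin{theorem}[See \cite{HZ,Lusztig}]\label{lusztig-thm}
Let $X_k=\sum_{w\in S_k}u^{-\ell(w)}T_w$. There is an isomorphism of right $\cH_k$-modules $M_k\to X_k\cH_k$ with $m_1\mapsto X_k$.
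\end{theorem}

Let $V$ be the span of the letters, so that $V^{\otimes k}$ is the span of the words of length $k$. Define $\pi:V^{\otimes2}\to V^{\otimes 2}$ by
\[\pi(ab)=ba,\qquad\pi(aa)=aa,\qquad\pi(ba)=(1-r^2)\,ba+r^2\,ab,\]
and let $\pi_i$ be this operator acting in positions $i$ and $i+1$. Setting $T_{s_i}=-\pi_i$ makes $V^{\otimes k}$ a left $\cH_k$-module in the standard way. The span $V_\mu$ of the words of content $\mu$ is induced from the character $T_s\mapsto-1$ of the parabolic subalgebra for the Young subgroup $S_\mu$. It is generated by the weakly increasing word.

Recall that the \emph{Nichols algebra} of a braiding $\sigma$ on $V$ is the quotient of the tensor algebra whose ideal in degree $k$ is the kernel of $\sum_{w\in S_k}\sigma_w$. Here $\sigma_w$ is the product of the operators $\sigma_i$ along a reduced word for $w$ \cite{Rosso}. The \emph{standard $R$-matrix} of $U_t(\mathfrak{gl}_n)$ is the braiding
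\[\check R(ab)=ba,\qquad\check R(aa)=t\,aa,\qquad\check R(ba)=ab+(t-t^{-1})\,ba.\]

\begin{theorem}\label{lv-thm}
Let $A=\sC_n(r,r^2)$, defined over $\QQ(r)$.
\begin{enumerate}
\item[(a)] The staircase monomials are a basis of $A$.
\item[(b)] The map $f\mapsto m_1\otimes f$ is an isomorphism from the degree $k$ part of $A$ to $M_k\otimes_{\cH_k}V^{\otimes k}$. In particular, the part of $A$ of content $(1,1,\dots,1)$ is $M_n$.
\item[(c)] The twist $A^r$ is the Nichols algebra of $\check R$ with $t=r^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rho_i=(\pi_i-r)\pi_{i+1}-(\pi_{i+1}-r)\pi_i\in\cH_k$. By \eqref{lv-eq} we have $m_1(\pi_i-r)=-(u+1)m_{s_i}$, and so
\[m_1(\pi_i-r)\pi_{i+1}=(u+1)\,m_{s_{i+1}s_is_{i+1}}=m_1(\pi_{i+1}-r)\pi_i.\]
Thus $m_1\rho_i=0$. On the other hand, the definition of $\pi$ gives
\begin{align*}
\rho_1(abc)&=e_{ac}\,b-b\,e_{ac}&&\text{for $a\leq b\leq c$ with $a<c$,}\\
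\rho_1(bac)&=e_{bc}\,a-r^2\,a\,e_{bc}-(1-r^2)\,b\,e_{ac}&&\text{for $a<b<c$.}
\end{align*}
These are the defining relations of $A$. Hence the defining ideal lies in $\sum_i\rho_iV^{\otimes k}$ in degree $k$, and the map in (b) is well-defined. It is surjective because $m_1$ generates $M_k$. In content $\mu$ its target is
\[M_k\otimes_{\cH_k}V_\mu=M_k\Big/\sum_{s\in S_\mu}M_k(T_s+1),\]
where the sum is over the simple transpositions in $S_\mu$.

Let $D$ be a double coset in $S_\mu\backslash S_k/S_\mu$. Define a linear form $f_D$ on $M_k$ by setting $f_D(m_y)=(-1)^{\hat\ell(y)}$ for $y\in D$ and $f_D(m_y)=0$ otherwise. Checking the four cases of \eqref{lv-eq}, as in \cite[1.13]{Lusztig}, shows that $f_D(m_yT_s)=-f_D(m_y)$ whenever $s\in S_\mu$. So $f_D$ descends to the quotient above. The double cosets are indexed by the matrices over $\NN$ with row and column sums $\mu$, and those indexed by symmetric matrices contain involutions. We thus have $N_\mu$ nonzero forms with disjoint supports, and $\dim(M_k\otimes_{\cH_k}V_\mu)\geq N_\mu$. Since $\dim A_\mu\leq N_\mu$ by Lemma~\ref{span-lem}, parts (a) and (b) follow.

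As $\cH_k$ is semisimple, Theorem~\ref{lusztig-thm} identifies $M_k\otimes_{\cH_k}V^{\otimes k}$ with $X_kV^{\otimes k}$, and identifies $m_1\otimes f$ with $X_kf$. By (b), the ideal defining $A$ in degree $k$ is the kernel of $X_k$. Since $u^{-1}T_{s_i}=r^{-1}\pi_i$, this says that $A$ is the Nichols algebra of $r^{-1}\pi$. Finally, $\tau_r$ multiplies each word by $r$ to the power of its number of inversions, so $\tau_r(r^{-1}\pi_i)\tau_r^{-1}=\check R_i$ with $t=r^{-1}$. This proves (c).
\end{proof}

\section{The branch $q=r$ and a quantum symmetric pair}\label{coideal-sect}

When $q=r$, the relations \eqref{w1}, \eqref{w2}, and \eqref{w3} are equivalent to
\begin{equation}\label{outside-eq}
[c,b]\,a=r\,a\,[c,b]\quad\text{for }a\leq b<c\qquad\text{and}\qquad c\,[b,a]=r\,[b,a]\,c\quad\text{for }a<b\leq c.
\end{equation}
Indeed, \eqref{w3} becomes the first relation for $a<b<c$, and \eqref{w2} is the difference of the two relations. So on this branch a commutator skew-commutes with all letters lying weakly outside of its endpoints.

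Fix a transcendental number $t\in\CC$ and a square root of it, and write $[x,y]_t=t^{1/2}xy-t^{-1/2}yx$. Let $U=U'_t(\fso_{n+1})$ be the algebra of Gavrilik and Klimyk \cite{GK}. We need only the following part of its Poincar\'e--Birkhoff--Witt theorem, in which we number indices from $0$.

\begin{theorem}[See \cite{IK}]\label{ik-thm}
The algebra $U$ is generated by elements $I_{kl}$ for $n\geq k>l\geq0$ with the following properties.
\begin{enumerate}
\item[(a)] If $k>l>m$ then $[I_{lm},I_{kl}]_t=I_{km}$, $[I_{kl},I_{km}]_t=I_{lm}$, and $[I_{km},I_{lm}]_t=I_{kl}$.
\item[(b)] If $k>l>m>s$ or $k>m>s>l$ then $[I_{kl},I_{ms}]=0$.
\item[(c)] The ordered monomials in the $I_{kl}$, for a suitable fixed order, form a basis of $U$.
\end{enumerate}
\end{theorem}

Set $y_a=I_{a0}$ for $a\in[n]$. By (a) we have $I_{ba}=[y_b,y_a]_t$, so the elements $y_a$ generate $U$. Let $U_{\leq k}$ be the span of the products of at most $k$ of them, and let $\gr U$ be the associated graded algebra. At $t=1$ this filtration contracts $\fso_{n+1}$ to $\fn$.

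\begin{theorem}\label{coideal-thm}
The map $a\mapsto y_a$ is an isomorphism $\sC_n(t^2,t^2)^t\to\gr U$. The staircase monomials are a basis of $\sC_n(t^2,t^2)$.
\end{theorem}

\begin{proof}
We have $\tau_t([b,a])=t^{1/2}[b,a]_t$. Applying $\tau_t$ to \eqref{outside-eq} with $r=t^2$ shows that $\sC_n(t^2,t^2)^t$ is defined by
\[[b,a]_t\,a=t\,a\,[b,a]_t,\qquad b\,[b,a]_t=t\,[b,a]_t\,b,\qquad[c,b]_t\,a=a\,[c,b]_t,\qquad c\,[b,a]_t=[b,a]_t\,c.\]
By Theorem~\ref{ik-thm}(a) we have $[y_a,I_{ba}]_t=y_b$ and $[I_{ba},y_b]_t=y_a$. The right sides lie in $U_{\leq1}$, so the first two relations hold in $\gr U$. The last two already hold in $U$ by Theorem~\ref{ik-thm}(b). We therefore have a surjective homomorphism $\sC_n(t^2,t^2)^t\to\gr U$.

Let $h_k$ be the number of staircase monomials of degree at most $k$. Give $y_a$ weight one and $I_{ba}$ weight two. There are $h_k$ ordered monomials of weight at most $k$, and they lie in $U_{\leq k}$. Hence $\dim U_{\leq k}\geq h_k$ by Theorem~\ref{ik-thm}(c). Twisting does not change the dimensions of graded components, so by Lemma~\ref{span-lem} the part of $\sC_n(t^2,t^2)^t$ of degree at most $k$ has dimension at most $h_k$. Both assertions follow.
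\end{proof}

We can now say exactly when the algebras $\sC_n(r,q)$ have the size of the Chinese monoid.

\begin{theorem}\label{flat-thm}
Let $n\geq3$ and let $r,q$ be elements of any commutative ring. The staircase monomials are a basis of $\sC_n(r,q)$ if and only if $(q-r)(q-r^2)=0$.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{necessary-lem}. For the converse, by base change it suffices to treat the ring $\ZZ[r,q]/((q-r)(q-r^2))$. This ring embeds in $\QQ(r)\times\CC$ by setting $q=r^2$ in the first factor and $q=r=t^2$ in the second. The coefficients of any linear relation among staircase monomials vanish in the first factor by Theorem~\ref{lv-thm}(a) and in the second by Theorem~\ref{coideal-thm}. The staircase monomials are thus independent, and they span by Lemma~\ref{span-lem}.
\end{proof}

\begin{remark}
With $t=r^{-1}$, the twist $\sC_n(r,r^2)^r$ is defined by
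\[[b,a]\,a=t\,a\,[b,a],\quad b\,[b,a]=t\,[b,a]\,b,\quad[[c,a],b]=0,\quad t\,[[c,b],a]=(t^2-1)\,b\,[c,a].\]
At $t=0$ these are the Knuth relations. This is the degeneration of Loday and Popov \cite{LP}. The Chinese and plactic algebras are therefore limits of two different twists of one quantum algebra.
\end{remark}

\section{Infinitesimal deformations}\label{inf-sect}

From now on $n\geq3$. Let $A$ be a deformation of $\Ch_n$ over a base $R$. By Nakayama's lemma the staircase words are a basis of $A$. Hence $A$ satisfies unique relations of the form
\begin{equation}\label{gen-eq}
\begin{aligned}
baa&=\lambda_{ab}\,aba-r_{ab}\,aab,&\qquad cab&=bca+Y_{abc},\\
bba&=\lambda'_{ab}\,bab-r'_{ab}\,abb,&\qquad cba&=bca+Z_{abc}.
\end{aligned}
\end{equation}
Here $\lambda_{ab},\lambda'_{ab}\in1+\fm$ and $r_{ab},r'_{ab}\in\fm$, while $Y_{abc}$ and $Z_{abc}$ are combinations of $abc$, $bac$, $acb$, and $bca$ with coefficients in $\fm$. These relations define $A$. Indeed, the algebra that they define maps onto $A$, and it is spanned by the staircase words by another application of Nakayama's lemma.

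\begin{definition}
A deformation is \emph{normalized} if $\lambda_{ab}=1+r_{ab}$ for all $a<b$. We write $q_{abc}$ for the coefficient of $acb$ in $Z_{abc}$, and call $(r_{12},q_{123})$ the \emph{coordinates} of the deformation.
\end{definition}

If $r,q\in\fm$ satisfy $(q-r)(q-r^2)=0$, then $\sC_n(r,q)$ is a deformation by Theorem~\ref{flat-thm}. By \eqref{w1} and \eqref{w3} it is normalized, with coordinates $(r,q)$.

\begin{lemma}\label{normal-lem}
For each deformation $A$ there is a unique $\bp$ with entries in $1+\fm$ such that $A^\bp$ is normalized.
\end{lemma}

\begin{proof}
The first relation in \eqref{gen-eq} twists to $p_{ab}^2\,baa=\lambda_{ab}p_{ab}\,aba-r_{ab}\,aab$. So we need $p_{ab}$ to be a root of $x^2-\lambda_{ab}x+r_{ab}$. This polynomial reduces to $x(x-1)$ modulo $\fm$, and by Hensel's lemma it has exactly one root in $1+\fm$.
\end{proof}

The next proposition is the heart of the classification. In its proof we repeatedly bring words to staircase form in $\Ch_n$, which only requires two rules: $zx$ commutes with $y$ whenever $x\leq y\leq z$, and $zyx=yzx$ whenever $x<y<z$. We separate the factors of staircase words by dots.

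\begin{proposition}\label{tangent-prop}
A normalized deformation over $\kk[\eps]/(\eps^2)$ with coordinates $(0,0)$ is the trivial deformation.
\end{proposition}

\begin{proof}
Let $A$ be such a deformation. Since $A$ is free, $\eps A$ is isomorphic to $\kk[\Ch_n]$, so any identity among multiples of $\eps$ yields an identity in $\kk[\Ch_n]$. We rescale our notation by removing a factor of $\eps$ from each of $r_{ab}$, $r'_{ab}$, $q_{abc}$, $Y_{abc}$, and $Z_{abc}$. For fixed $a<b<c$ write
\[Y=\alpha_1\,abc+\alpha_2\,bac+\alpha_3\,acb+\alpha_4\,bca\qquad\text{and}\qquad Z=\beta_1\,abc+\beta_2\,bac+\beta_3\,acb+\beta_4\,bca.\]

\medskip\noindent\emph{Step 1: two letters.}
We have $baa-aba=\eps r_{ab}(aba-aab)$. Write $bba-bab=\eps(\kappa\,bab-r'_{ab}\,abb)$. The identity $(bba-bab)a=b(baa-aba)$ gives
\[\kappa\,baba-r'_{ab}\,abba=r_{ab}(baba-baab).\]
In $\Ch_n$ we have $abba=baab=a\cdot ba\cdot b\neq ba\cdot ba$. Thus $\kappa=r'_{ab}=r_{ab}$, that is,
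\[bba-bab=\eps r_{ab}(bab-abb).\]

Consider the anti-automorphism $\omega$ of $F$ that sends each letter $a$ to $\bar a=n+1-a$. It preserves the Chinese relations. By what we have just shown, it takes $A$ to another normalized deformation, in which the parameter indexed by $(\bar b,\bar a)$ is $r_{ab}$.

\medskip\noindent\emph{Step 2: three letters in degree four.}
The identity $(cba-cab)a=c(baa-aba)$ gives
\[(Z-Y)a=r_{ab}(ba\cdot ca-a\cdot b\cdot ca).\]
Right multiplication by $a$ sends $abc$ and $acb$ to $a\cdot b\cdot ca$, and sends $bac$ and $bca$ to $ba\cdot ca$. Hence
\begin{equation}\label{t1}
\alpha_1+\alpha_3=\beta_1+\beta_3+r_{ab}.
\end{equation}
The identity $c(cba-bca)=(ccb-cbc)a$ gives
\[cZ=r_{bc}(ca\cdot cb-b\cdot ca\cdot c).\]
Left multiplication by $c$ sends $abc$ and $bac$ to $b\cdot ca\cdot c$, and sends $acb$ and $bca$ to $ca\cdot cb$. Hence
\begin{equation}\label{t2}
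\beta_1+\beta_2=-r_{bc}\qquad\text{and}\qquad\beta_3+\beta_4=r_{bc}.
\end{equation}
Next, since $bcba=bbca$ and $cbab=cabb$ in $\Ch_n$, Step 1 shows that $bcba=cbba=cbab$ in $A$. Now $bcba=bbca+\eps\,bZ$, while $cbab=bcab+\eps\,Zb=bbca+\eps(bY+Zb)$. Therefore $b(Z-Y)=Zb$. The relevant products are
\[\begin{array}{c|cccc}
w&abc&bac&acb&bca\\\hline
bw&ba\cdot b\cdot c&ba\cdot b\cdot c&ba\cdot cb&b\cdot b\cdot ca\\
wb&a\cdot b\cdot cb&ba\cdot cb&a\cdot b\cdot cb&b\cdot b\cdot ca
\end{array}\]
and comparing coefficients gives
\begin{equation}\label{t3}
\alpha_1+\alpha_2=\beta_1+\beta_2,\qquad\alpha_3=\beta_3-\beta_2,\qquad\alpha_4=0,\qquad\beta_1+\beta_3=0.
\end{equation}
In particular $\alpha_1+\alpha_3=r_{ab}$ by \eqref{t1}.

\medskip\noindent\emph{Step 3: three letters in degree five.}
In $A$ we have $[ca,b]=\eps Y$ and $[ca,a]=\eps D$, where $D=r_{ac}(aca-aac)$. The element $baa-aba$ is $\eps$ times a polynomial in $a$ and $b$, so it commutes with $ca$. By the Leibniz rule,
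\[Yaa+bDa+baD=Dba+aYa+abD\qquad\text{in }\kk[\Ch_n].\]
We extract the coefficient of $a\cdot a\cdot b\cdot ca$. Every word in $Yaa$ is equivalent to $a\cdot ba\cdot ca$, and $Da=0$. Both $baD$ and $abD$ are combinations of $a\cdot ba\cdot ca$ and $a\cdot a\cdot ba\cdot c$. The coefficient in $Dba$ is $-r_{ac}$, and the coefficient in $aYa$ is $\alpha_1+\alpha_3$. Hence $r_{ac}=\alpha_1+\alpha_3=r_{ab}$. Applying this conclusion to $\omega(A)$ gives $r_{ac}=r_{bc}$ as well.

It follows that all of the parameters $r_{ab}$ are equal to $r_{12}=0$. Equations \eqref{t1}, \eqref{t2}, and \eqref{t3} now force $Y_{abc}=0$ and $Z_{abc}=q_{abc}\Omega_{abc}$, where
\[\Omega_{abc}=a\,[c,b]-b\,[c,a]=acb+bac-abc-bca.\]
Thus in $A$ itself $zx$ commutes with $y$ whenever $x\leq y\leq z$, and $zyx=yzx+\eps q_{xyz}\Omega_{xyz}$ for $x<y<z$. If $n=3$ we are done.

\medskip\noindent\emph{Step 4: four letters.}
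We compute $dbca$ in two ways in $A$:
\begin{align*}
dbca&=c\,(dba)=cb\cdot da+\eps q_{abd}\,c\,\Omega_{abd},\\
dbca&=(dca)\,b=cb\cdot da+\eps q_{acd}\,\Omega_{acd}\,b.
\end{align*}
In $\kk[\Ch_n]$ we have $c\,\Omega_{abd}=\Omega_{acd}\,b=ca\cdot db-cb\cdot da\neq0$. Hence $q_{abd}=q_{acd}$.

Next, $ca$ commutes with $ba$ in $A$, so the following two elements are equal:
\begin{align*}
(dca)\,ba&=cba\,da+\eps q_{acd}\,\Omega_{acd}\,ba=b\cdot ca\cdot da+\eps q_{abc}\,\Omega_{abc}\,da+\eps q_{acd}\,\Omega_{acd}\,ba,\\
(dba)\,ca&=b\cdot ca\cdot da+\eps q_{abd}\,\Omega_{abd}\,ca.
\end{align*}
In $\kk[\Ch_n]$ we have $\Omega_{acd}\,ba=cadba-cbdaa=0$, as both words are equivalent to $b\cdot ca\cdot da$. We also have $\Omega_{abd}\,ca=\Omega_{abc}\,da$, which is a signed sum of four distinct staircase words. Hence $q_{abc}=q_{abd}$.

The parameter of $\omega(A)$ indexed by $(\bar c,\bar b,\bar a)$ is $q_{abc}$, so by symmetry $q_{bcd}=q_{acd}$. The parameters of the four triples in any quadruple are therefore equal. All of them are then equal to $q_{123}=0$, and $A$ is trivial.
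\end{proof}

The first order deformation $\sC_n(0,\eps)$ is tangent to neither branch. It cannot be continued, even if one leaves the family $\sC_n(r,q)$.

\begin{proposition}\label{obstruct-prop}
No deformation over $\kk[\eps]/(\eps^3)$ reduces to $\sC_n(0,\eps)$ modulo $\eps^2$.
\end{proposition}

\begin{proof}
Suppose that $A$ is such a deformation, and write $\Omega=\Omega_{abc}$. By \eqref{w1}, \eqref{w2}, and \eqref{w3}, in $A$ we have
\[baa-aba=\eps^2g\qquad\text{and}\qquad cba-cab=\eps\,\Omega+\eps^2f\]
for some homogeneous $f$ and $g$. Modulo $\eps^2$ we have $[c,b]\,a\equiv\eps\,\Omega$ and $[c,a]\,a\equiv0$, so
\[\Omega\,a=a\,[c,b]\,a-b\,[c,a]\,a\equiv\eps\,a\,\Omega.\]
The identity $c(baa-aba)=(cba-cab)a$ therefore reads $\eps^2\,cg=\eps^2(a\Omega+fa)$. Since $A$ is free, $cg=a\Omega+fa$ in $\kk[\Ch_n]$. The word $aabc$ is alone in its Chinese class. It has coefficient $-1$ in $a\Omega$, but it neither begins with $c$ nor ends with $a$, so it does not occur in $cg$ or $fa$. This is a contradiction.
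\end{proof}

\section{The universal deformation}\label{class-sect}

We now assemble the preceding results.

\begin{theorem}\label{main-thm}
Let $n\geq3$ and let $R$ be a base. Every deformation of $\Ch_n$ over $R$ is equal to $\sC_n(r,q)^\bp$ for unique elements $p_{ab}\in1+\fm$ and $r,q\in\fm$ with $(q-r)(q-r^2)=0$. Conversely, each such algebra is a deformation.
\end{theorem}

\begin{proof}
The converse holds by Theorem~\ref{flat-thm}. In view of Lemma~\ref{normal-lem}, it remains to show that a normalized deformation with coordinates $(r,q)$ satisfies $(q-r)(q-r^2)=0$ and is equal to $\sC_n(r,q)$.

We first construct a base $\cO$ that classifies normalized deformations. Let $P$ be the power series ring over $\kk$ with one variable for each of $r_{ab}$, $r'_{ab}$, $\lambda'_{ab}-1$, and the coefficients of $Y_{abc}$ and $Z_{abc}$. Let $A_P$ be the $P$-algebra defined by \eqref{gen-eq} with $\lambda_{ab}=1+r_{ab}$. By Nakayama's lemma it is spanned by the staircase words. Let $\cO$ be the quotient of $P$ by the coefficients of all linear relations among these words. The base change of $A_P$ along a local homomorphism $P\to R$ has the staircase words as a basis exactly when the homomorphism factors through $\cO$. Normalized deformations over $R$ thus correspond bijectively to local homomorphisms $\cO\to R$.

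The two coordinates define a homomorphism $\phi:\kk[[r,q]]\to\cO$. By Proposition~\ref{tangent-prop} it is injective on tangent spaces, and so it is surjective. Let $K$ be its kernel and set $\Delta=(q-r)(q-r^2)$. By Theorem~\ref{flat-thm}, the algebra $\sC_n(r,q)$ is a normalized deformation over $\kk[[r,q]]/(\Delta)$. It corresponds to a homomorphism
\[\psi:\cO\to\kk[[r,q]]/(\Delta)\]
for which $\psi\circ\phi$ is the quotient map. Hence $K\subset(\Delta)$.

Suppose that $K\neq(\Delta)$. Then $K\subset(r,q)\cdot\Delta\subset(r,q)^3$. The homomorphism $\kk[[r,q]]\to\kk[\eps]/(\eps^3)$ with $r\mapsto0$ and $q\mapsto\eps$ therefore factors through $\cO$, and gives a normalized deformation with coordinates $(0,\eps)$. Because $\phi$ is surjective, a normalized deformation is determined by its coordinates, so this one reduces to $\sC_n(0,\eps)$ modulo $\eps^2$. That contradicts Proposition~\ref{obstruct-prop}.

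Thus $K=(\Delta)$ and $\psi$ is an isomorphism. This means that $\sC_n(r,q)$ over $\kk[[r,q]]/(\Delta)$ is the universal normalized deformation, as required.
\end{proof}

\begin{corollary}
Let $n\geq3$ and let $R$ be a base that is an integral domain, such as $\kk[[h]]$. Every deformation of $\Ch_n$ over $R$ is a twist of exactly one of the following:
\begin{enumerate}
\item[(a)] the monoid algebra $R[\Ch_n]$;
\item[(b)] the algebra $\sC_n(r,r^2)$ of Section~\ref{lv-sect}, for a unique nonzero $r\in\fm$;
\item[(c)] the algebra $\sC_n(r,r)$ of Section~\ref{coideal-sect}, for a unique nonzero $r\in\fm$.
\end{enumerate}
Here the twists have entries in $1+\fm$.
\end{corollary}

\begin{proof}
In a domain, $(q-r)(q-r^2)=0$ forces $q=r$ or $q=r^2$. For $r\in\fm$ both hold only when $r=0$.
\end{proof}

\begin{remark}
When $n=2$ the Chinese and plactic monoids coincide, the relation \eqref{rel2} is absent, and the two branches define the same algebra. A third letter is what separates the quantum group from the quantum symmetric pair.
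\end{remark}

\end{document}
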